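\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\X}{\mathfrak X}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Closed Poisson Manifolds]{Hyperbolic Quotients and Rigidity of Closed Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic automorphism of a torus determines a Hamiltonian action with non-closed orbits and, after division by a contraction, a closed Poisson manifold. We use these quotients to show that a closed, rigid, regular Poisson manifold of dimension $n\ge2$ and rank $2k$ exists if and only if $0<2k<n$. By making symplectic areas vary across the leaves, we also obtain closed rigid Poisson manifolds which are not regular.
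\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\pi)$ be a closed Poisson manifold. We call it \textbf{rigid} if, for every neighborhood $\mathcal V$ of the identity in $\Diff(M)$, the set $\{\psi_*\pi:\psi\in\mathcal V\}$ is a neighborhood of $\pi$ in the space of all Poisson structures on $M$. Both topologies are the $C^\infty$ ones. We call it \textbf{infinitesimally rigid} if the Poisson cohomology group $H^2_\pi(M)$ vanishes.

Local rigidity is a familiar phenomenon, from Conn's theorem \cite{Co} to the work of M\u{a}rcu\c{t} \cite{Ma1} and M\u{a}rcu\c{t} and Zeiser \cite{MZ}. On closed manifolds the standard examples all have moduli: this is the case for symplectic structures \cite{Mo}, log-symplectic structures \cite{Ra,MO} and Lie--Poisson spheres \cite{Ma2}. Each of them carries a volume or a period which changes when $\pi$ is multiplied by a constant. One is led to ask in which dimensions closed rigid Poisson manifolds exist, which ranks they can have, and whether they can have singular leaves. We know of no answer in the literature beyond dimension three. For regular structures we give a complete one:

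\begin{thm}\label{thm:regular}
Let $n\ge2$. There is a closed, connected, rigid, regular Poisson manifold of dimension $n$ and rank $2k$ if and only if $0<2k<n$. In this range it can be chosen so that $H^\bullet_\pi(M)\simeq H^\bullet(\Ss^1;\Rr)$.
\end{thm}

No Poisson structure on a closed surface is rigid (Example \ref{ex:surfaces}), so the dimensions $n\ge 2$ in which closed rigid Poisson manifolds exist are exactly those with $n\geq 3$.

For $n=3$ our example is the suspension of an Anosov automorphism of the $2$-torus, with its weak unstable foliation. The stability of this foliation is a theorem of Ghys and Sergiescu \cite{GS}, and leafwise symplectic forms can be compared by the foliated Moser lemma of Hector, Mac\'ias and Saralegi \cite{HMS}, so we regard that case as essentially classical. El Kacimi Alaoui and Nicolau \cite{EN} proved stability for a class of foliations on higher dimensional suspensions, and our use of Fourier series is of the same kind as theirs. These results do not give Theorem \ref{thm:regular} for $n\ge4$. In corank at least two a nearby Poisson structure need not be regular a priori, and for $k\ge2$ our foliations are not those of a suspension over the circle.

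Our construction has some resemblance to the work of Brahic and Fernandes \cite{BF} on Hamiltonian quotients. They exploit the fact that a Hamiltonian action is \emph{inner}. They show that integrability of the quotient is then governed by the discreteness of the image of the fundamental group of the acting group, and they compute this image by transverse variations of symplectic areas. For them, failure of discreteness and variation of areas are sources of obstructions. Here analogous phenomena remove cohomology.

First, we take a torus $T$ and make only an irrational subspace $E$ of its Lie algebra act in a Hamiltonian fashion, so that $\pi_1(T)$ has dense image in the quotient by $E$. Since $E$ acts by inner symmetries, only $T$-invariant multivector fields contribute to the Poisson cohomology. We then divide by an automorphism which contracts the moment map, and almost no invariant class survives. We call the resulting closed manifolds \textbf{hyperbolic quotients}.

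Next, we add a Casimir function to the model. This creates a modulus, namely the rate at which the Casimir is contracted. The modulus disappears when the symplectic areas are made to depend on the Casimir, as in the coupling construction of \cite[\S4.3.3]{BF}. This gives:

\begin{thm}\label{thm:singular}
For every $n\ge 11$ there is a closed, connected Poisson manifold of dimension $n$ which is rigid and infinitesimally rigid, and is not regular.
\end{thm}

Kontsevich's theorem \cite{Ko} identifies the equivalence classes of star products quantizing $\pi$ with the formal Poisson structures $\hbar\pi+\hbar^2\pi_2+\cdots$, taken modulo formal diffeomorphisms. When $H^2_\pi(M)=0$ the terms $\pi_j$ can be removed one at a time, and we obtain:

\begin{cor}
In every dimension $n\ge3$ there is a closed Poisson manifold which has exactly one star product, up to equivalence.
\end{cor}

Table \ref{table} collects the conclusions. We do not know whether the bound $11$ can be lowered to $3$, nor whether there are simply connected examples.

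\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\emph{Closed Poisson $n$-manifolds} & \emph{Assumptions} & \emph{Rigid examples}\\
\hline\hline
arbitrary & $n=2$ & none\\
\hline
regular of rank $2k$ & $2k\in\{0,n\}$, $n\ge2$ & none\\
\cline{2-3}
 & $0<2k<n$ & exist\\
\hline
not regular & $n\ge11$ & exist\\
\hline
\end{tabular}
\medskip
\caption{Existence of rigid structures}\label{table}
\end{table}

In Section \ref{sec:rigidity} we fix conventions, discuss some obstructions, and give a criterion for rigidity. Section \ref{sec:regular} introduces hyperbolic quotients and proves Theorem \ref{thm:regular}. Section \ref{sec:singular} treats the singular case and ends with the examples needed for Theorem \ref{thm:singular}.

\section{Poisson Structures and Rigidity}\label{sec:rigidity}

This section contains the general facts that we use. The criterion in \S\ref{sub:criterion} is an instance of the Nash--Moser method, in the form used by Conn \cite{Co} and M\u{a}rcu\c{t} \cite{Ma1} for local problems. We include a proof for closed manifolds.

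\subsection{Poisson cohomology}
The \textbf{Poisson complex} is the space $\X^\bullet(M)$ of multivector fields with the differential $\d_\pi=[\pi,\cdot\,]$. Our signs are such that, if $\pi=\sum_a U_a\wedge V_a$, then
\begin{equation}\label{eq:d}
\d_\pi Q=\sum_a\big(U_a\wedge\Lie_{V_a}Q-V_a\wedge\Lie_{U_a}Q\big).
\end{equation}
In particular $\d_\pi X=-\Lie_X\pi$ for a vector field $X$. A bivector field $\pi+D$ is Poisson if and only if $\d_\pi D=-\frac12[D,D]$.

\begin{ex}\label{ex:extreme}
The zero structure on a manifold of dimension at least two is not rigid: if $f$ is a bump function in a chart, then $\eps f\,\partial_1\wedge\partial_2$ is Poisson. A closed symplectic manifold of positive dimension is not rigid, since rescaling the form changes the volume.
\end{ex}

\begin{ex}\label{ex:surfaces}
On a closed surface every bivector field is Poisson, and those transverse to the zero section are dense. A rigid $\pi$ would therefore be transverse to the zero section. If it has no zeros, its total area changes under rescaling. If it has zeros, the same is true of the sum of the periods of the modular vector field along the zero circles, which is a positive invariant \cite{Ra}. So $\pi$ is not rigid.
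\end{ex}

\subsection{Hamiltonian actions}
Suppose that a Lie group acts on $(M,\pi)$ with moment map $\mu$, so that the infinitesimal generators are $\xi_M=\d_\pi\mu_\xi$. Cartan's formula reads
\begin{equation}\label{eq:inner}
\d_\pi\, i_{\d\mu_\xi}+i_{\d\mu_\xi}\,\d_\pi=-\Lie_{\xi_M}.
\end{equation}
This is the infinitesimal form of the fact, used in \cite[\S4.1]{BF}, that the action is inner. It will be our source of homotopy operators. However, the group should not be compact:

\begin{prop}
If a closed Poisson manifold admits a non-trivial Hamiltonian circle action, then $[\pi]\neq0$ in $H^2_\pi(M)$.
\end{prop}

\begin{proof}
Suppose that $\Lie_X\pi=-\pi$. By averaging we may take $X$ invariant. Then $0=\Lie_X\d_\pi\mu=\d_\pi(X\mu-\mu)$, so $X\mu-\mu$ is a Casimir. The flow $\phi_t$ of $X$ permutes the leaves, hence preserves Casimirs, and it follows that $\phi_t^*\mu-e^t\mu$ is constant on each leaf. Let $m<\infty$ be the supremum over all leaves of the oscillation of $\mu$. We get $m=e^tm$, so $m=0$ and the action is trivial.
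\end{proof}

\subsection{A criterion for rigidity}\label{sub:criterion}
We write $\|\cdot\|_r$ for the $C^r$-norm on sections of a vector bundle over a closed manifold. A linear map $h$ between such spaces of sections is \textbf{tame} if there is an integer $s$ such that $\|hQ\|_r\le C_r\|Q\|_{r+s}$ for all $r\ge0$. One may equally use Sobolev norms. Differential operators, Green operators of elliptic complexes, and compositions of tame maps are tame.

\begin{defn}
A complex of sections $(C^\bullet,\d)$, with $\d$ a differential operator, is \textbf{tamely exact in degree two} if there are tame maps $h:C^2\to C^1$ and $h':C^3\to C^2$ with $\d h+h'\d=1$ on $C^2$.
\end{defn}

\begin{lem}\label{lem:finite}
Suppose that $H^2(C)=0$, and that there is a tame map $h$ of degree $-1$ such that $K=1-\d h-h\d$ has finite rank on $C^2$. Then $C$ is tamely exact in degree two.
\end{lem}

\begin{proof}
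Write $K(C^2)=V_0\oplus V_1$, where $V_0$ is the subspace of cocycles. Choose a linear map $a:V_0\oplus V_1\to C^1$ with $\d a=1$ on $V_0$ and $a=0$ on $V_1$. Extend the inverse of $\d:V_1\to\d V_1$ to a map $a':C^3\to V_1$ continuous for $\|\cdot\|_0$. Then $\d a+a'\d=1$ on $K(C^2)$. Since $K$ commutes with $\d$, we have $1=\d(h+aK)+(h+a'K)\d$ on $C^2$, and the two maps in parentheses are tame.
\end{proof}

\begin{thm}\label{thm:NM}
A closed Poisson manifold whose Poisson complex is tamely exact in degree two is rigid.
\end{thm}

\begin{proof}
We use three standard facts \cite{Ha,Ma1}. There are smoothing operators $S_t$, $t\ge1$, with
\[
\|S_tQ\|_{r+a}\le Ct^a\|Q\|_r,\qquad \|Q-S_tQ\|_r\le Ct^{-a}\|Q\|_{r+a}.
\]
Interpolation gives $\|[Q,Q]\|_r\le C_r\|Q\|_0\|Q\|_{r+1}$. Finally, if $\|X\|_1$ is small, the flow $\phi_u$ of $X$ satisfies, for $0\le u\le1$,
\[
\|\phi_u^*Q\|_r\le C_r\big(\|Q\|_r+\|Q\|_0\|X\|_{r+1}\big).
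\]

Let $s\geq1$ be a common loss of derivatives for $h$ and $h'$, and put $\sigma=2s+4$. Given a Poisson structure $\pi+D$, set $\eps=\|D\|_s$ and $X=S_thD$. Then
\[
\|X\|_r\le C_rt^r\eps\quad(r\ge0),\qquad \|X\|_{r+1}\le C_rt^{s+1}\|D\|_r\quad(r\ge s).
\]
Assume that $t$ is large and $t^\sigma\eps\le1$, so that $\|X\|_{s+2}$ is small. Define $D'$ by $\pi+D'=\phi_1^*(\pi+D)$. Taylor's formula and the identity $D=\d_\pi hD-\frac12h'[D,D]$ give
\[
D'=\d_\pi(1-S_t)hD-\tfrac12h'[D,D]+\int_0^1\phi_u^*\big(\Lie_XD+(1-u)\Lie_X^2\pi\big)\,\d u.
\]
Let $r\ge\sigma$. In the norm $\|\cdot\|_s$ the three terms are bounded, up to constants, by
\[
t^{2s+1-r}\|D\|_r,\qquad \eps\|D\|_{2s+1},\qquad t^{s+1}\eps\|D\|_{s+1}+t^{2s+4}\eps^2 .
\]
Moreover $\|D\|_{2s+1}\le C_r(t^{s+1}\eps+t^{2s+1-r}\|D\|_r)$. This proves the first of the inequalities
\begin{align}
\|D'\|_s&\le C_r\big(t^\sigma\eps^2+t^{\sigma-r}\|D\|_r\big),\label{eq:low}\\
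1+\|D'\|_r&\le C_r\,t^{s+1}\big(1+\|D\|_r\big),\label{eq:high}
\end{align}
and the second follows from the estimate for flows.

Fix an integer $a\ge3\sigma$ and put $R=2a+2\sigma$. Iterate the construction with $t_{j+1}=t_j^{3/2}$, obtaining $D_j$ and $X_j$. For $t_0$ large, \eqref{eq:low} and \eqref{eq:high} show that the conditions
\begin{equation}\label{eq:induction}
\|D_j\|_s\le t_j^{-a},\qquad 1+\|D_j\|_R\le t_j^\sigma
\end{equation}
pass from $j$ to $j+1$. Indeed, the new bounds are $Ct_j^{-5a/3}$ and $Ct_j^{3\sigma/2-1}$. For $j=0$ the conditions hold on a $C^R$-neighborhood of $\pi$.

By \eqref{eq:high}, $\|D_j\|_r=O(t_j^\sigma)$ for every $r$. If $\|D_j\|_s=O(t_j^{-b})$ with $b\ge3\sigma$, then \eqref{eq:low} with $r$ large gives $\|D_{j+1}\|_s=O(t_{j+1}^{-10b/9})$. Hence $\|D_j\|_s$ decays faster than any power of $t_j$, and $\sum_j\|X_j\|_r<\infty$ for all $r$. Also, by \eqref{eq:induction}, $\sum_j\|X_j\|_{a-1}\le C\sum_jt_j^{-1}$.

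Consider the time-dependent vector field equal to $-X_j$ during $[j,j+1)$. All its $C^r$-norms are integrable on $[0,\infty)$. By Gronwall's inequality its flow converges in $C^\infty$ to a diffeomorphism $\psi$, which is $C^{a-1}$-close to the identity when $t_0$ is large. The flow at time $j$ pushes $\pi+D_0$ to $\pi+D_j$, so $\psi_*(\pi+D_0)=\pi$. As $a$ is arbitrary, $\pi$ is rigid.
\end{proof}

\section{Rigidity of Regular Quotients}\label{sec:regular}

We now construct the examples. The first two paragraphs cover the regular and the singular case at the same time.

\subsection{Hyperbolic quotients}
Fix $k,q\ge1$ and put $d=k+q$. Let $A\in\GL_d(\Zz)$ have no eigenvalue of modulus one, and write $\Rr^d=E\oplus F$, where $E$ is the unstable and $F$ the stable subspace. Assume that $\dim E=k$. We view vectors of $\Rr^d$ as constant vector fields on $T=\Rr^d/\Zz^d$. A basis $Y_1,\dots,Y_k$ of $E$ defines coordinates $x_1,\dots,x_k$ on $E^*$. With $Z$ equal to $0$ or $\Rr$, and $z$ the coordinate on $Z$, set
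\[
\widehat B=(E^*\times Z)\setminus\{0\},\qquad \widehat M=T\times\widehat B,
\]
\[
\Phi(\theta,x,z)=(A\theta,\;x\circ A^{-1},\;\nu z),\qquad
\pi=\sum_{i=1}^kY_i\wedge\partial_{x_i}+\pi_1 .
\]
There are two cases.
\begin{enumerate}
\item[(R)] $Z=0$ and $\pi_1=0$.
\item[(S)] $Z=\Rr$ and $\pi_1=z\,F_1\wedge F_2$, where $F_1,F_2$ span an $A$-invariant plane $F_0\subset F$, and $\nu=\det A|_{F_0}$.
\end{enumerate}
The vector fields $Y_i$, $\partial_{x_i}$, $zF_1$, $F_2$ commute, so $\pi$ is Poisson. It is $\Phi$-invariant, because the first summand is the canonical element of $E\otimes E^*$ and $\Phi_*(F_1\wedge F_2)=\nu F_1\wedge F_2$. On $E^*\times Z$ the map $\Phi$ is linear, with spectrum in the open unit disc. Therefore $B=\widehat B/\Phi$ is a closed manifold, and
\[
M=\widehat M/\Phi
\]
is a closed Poisson manifold which fibers over $B$ with fiber $T$. This is the hyperbolic quotient.

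In case (R), $M$ has dimension $2k+q$ and constant rank $2k$. In case (S), it has dimension $2k+q+1$, and its rank is $2k$ along $z=0$ and $2k+2$ elsewhere. In both cases $Y_i=\d_\pi x_i$, so $E$ acts on $\widehat M$ in a Hamiltonian fashion with moment map $x$.

The tangent bundle of $\widehat M$ is trivial with fiber $E\oplus W$, where
\[
W=E^*\oplus F\oplus Z.
\]
\emph{All eigenvalues of $\Phi$ on $W$ have modulus less than one.} We identify $\X^\bullet(M)$ with the $\Phi$-invariant multivector fields on $\widehat M$. By \eqref{eq:d},
\[
\d_\pi=\delta+\d_x+\d_1,\qquad
\delta=-\sum_i\partial_{x_i}\wedge\Lie_{Y_i},\quad
\d_x=\sum_iY_i\wedge\Lie_{\partial_{x_i}},\quad \d_1=\d_{\pi_1}.
\]

\subsection{Averaging over the torus}
Since $\Phi$ normalizes the translations of $T$, averaging over $T$ defines a tame projection $P$ of $\X^\bullet(M)$, and $P$ commutes with $\d_\pi$. Let $C^\bullet$ be its image.

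\begin{prop}\label{prop:average}
There is a tame map $h$ of degree $-1$ on $\Ker P$ with $\d_\pi h+h\d_\pi=1$. Hence $H^\bullet_\pi(M)=H^\bullet(C)$, and the Poisson complex is tamely exact in degree two if $C$ is.
\end{prop}

The proof needs a quantitative form of the density of $\pi_1(T)$ in $\Rr^d/E$, which is a variant of a lemma of Katznelson \cite{Ka}.

\begin{lem}\label{lem:dioph}
There are $c>0$ and an integer $\tau$ such that $\big|m|_E\big|\ge c|m|^{-\tau}$ for every non-zero $m\in(\Zz^d)^*$.
\end{lem}

\begin{proof}
There are constants $C>0$ and $\rho<1<\Lambda$ such that, for $j\ge0$,
\[
1\le|m\circ A^j|\le C\Lambda^j\big|m|_E\big|+C\rho^j|m| .
\]
The first inequality holds because $m\circ A^j$ is integral and non-zero. Take the least $j$ with $C\rho^j|m|\le\frac12$. Then $\Lambda^j$ is bounded by a constant times a fixed power of $|m|$, and $\big|m|_E\big|\geq(2C\Lambda^j)^{-1}$.
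\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Using a partition of unity on $B$, choose a $\Phi$-invariant family of inner products on $E$, parametrized by $b\in\widehat B$. For $m\ne0$ let $Y_m(b)\in E$ be the shortest vector with $m(Y_m(b))=1$. It depends smoothly on $(b,m|_E)$ and is homogeneous of degree $-1$ in $m|_E$. By Lemma \ref{lem:dioph}, each of its derivatives in $b$ is $O(|m|^\tau)$ on compact sets.

For $Y=\sum Y^iY_i\in E$, let $\iota(Y)$ be contraction with the covector $\sum Y^i\d x_i$. Expand $Q\in\Ker P$ in a Fourier series, $Q=\sum_{m\neq0}Q_m\,e^{2\pi\mathrm i\,m(\theta)}$, and put
\[
\kappa Q=-\frac1{2\pi\mathrm i}\sum_{m\ne0}\iota(Y_m)Q_m\,e^{2\pi\mathrm i\,m(\theta)}.
\]
This operator is real, and it is tame by Parseval's identity. It commutes with $\Phi$, because $Y_{m\circ A^{-1}}(\Phi b)=AY_m(b)$. As in \eqref{eq:inner}, $\delta\iota(Y)+\iota(Y)\delta=-\Lie_Y$ for constant $Y$. Since $\delta$ involves no derivatives along $\widehat B$, we may apply this at each $b$ and to each Fourier mode, and we find $\delta\kappa+\kappa\delta=1$. Thus
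\[
\d_\pi\kappa+\kappa\d_\pi=1+N,\qquad N=(\d_x+\d_1)\kappa+\kappa(\d_x+\d_1).
\]
Grade multivector fields by their degree in the directions $E\oplus F$. The map $\kappa$ preserves this degree, while $\d_x$ and $\d_1$ raise it. So $N^{d+1}=0$, and $(1+N)^{-1}$ is a polynomial in $N$. It is tame and commutes with $\d_\pi$, and we take $h=\kappa(1+N)^{-1}$.
\end{proof}

To describe $C$, identify $Y_i$ with $\d x_i$. This identification is $\Phi$-equivariant, and it gives $C=\bigoplus C^{i,j}$, where $C^{i,j}$ consists of the $\Phi$-invariant $i$-forms along the slices $z=\mathrm{const}$ of $\widehat B$, with values in $\wedge^jW$. On $C$ we have $\delta=0$, the operator $\d_x:C^{i,j}\to C^{i+1,j}$ is the de Rham differential along the slices, and in case (S)
\begin{equation}\label{eq:d1}
\d_1Q=-F_1\wedge F_2\wedge i_{\d z}Q,\qquad \d_1:C^{i,j}\to C^{i,j+1}.
\end{equation}

\subsection{The regular case}
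Let $B_0=(E^*\setminus0)/\Phi$. A finite dimensional vector space $V$ with an action of $\Phi$ defines a flat bundle over $B_0$. Its cohomology fits into the Wang sequence
\begin{equation}\label{eq:wang}
\cdots\to H^i(B_0;V)\to H^i(E^*\setminus0)\otimes V\xrightarrow{\ 1-\Phi\ }H^i(E^*\setminus0)\otimes V\to\cdots .
\end{equation}

\begin{thm}\label{thm:R}
In case (R), assume that $\det A|_E<0$. Then $M$ is connected and rigid, and $H^\bullet_\pi(M)\simeq H^\bullet(\Ss^1;\Rr)$.
\end{thm}

\begin{proof}
Here $B=B_0$ and $C$ is the sum of the de Rham complexes of $B_0$ with coefficients in the flat bundles $\wedge^jW$. The total cohomology of $E^*\setminus0$ is two dimensional, and $\Phi$ acts on it with the eigenvalue $1$ in degree $0$ and the eigenvalue $-1$ in degree $k-1$. This includes the case $k=1$, where $\Phi$ exchanges the two components, so $M$ is always connected.

For $j\ge1$ the eigenvalues of $\Phi$ on $\wedge^jW$ have modulus less than one, so \eqref{eq:wang} gives $H^\bullet(B_0;\wedge^jW)=0$. For $j=0$ it gives the cohomology of a circle. By Proposition \ref{prop:average} this is the Poisson cohomology of $M$.

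The complex $C$ is elliptic. If $G$ is its Green operator for some choice of metrics, then $h=\d_x^*G$ is tame and $1-\d_xh-h\d_x$ is the harmonic projection, which vanishes in degree two. Now apply Proposition \ref{prop:average} and Theorem \ref{thm:NM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Necessity is Example \ref{ex:extreme}. Suppose that $0<2k<n$ and put $q=n-2k$. Let $A\in\GL_{k+q}(\Zz)$ be the companion matrix of
\[
p(u)=u^{k+q}+Nu^q+1,\qquad N=3(-1)^{k+1}.
\]
By Rouch\'e's theorem, $p$ has $q$ roots inside the unit circle, none on it, and $k$ outside. Factor $p=p_Ep_F$ into the characteristic polynomials of $A$ on $E$ and $F$. Then $p_F(1)>0$ and $p_E$ has no root in $[0,1]$. So $p_E(0)=(-1)^k\det A|_E$ has the sign of $p(1)=N+2$, which is $(-1)^{k+1}$. Hence $\det A|_E<0$ and Theorem \ref{thm:R} applies.
\end{proof}

\section{Rigidity of Singular Quotients}\label{sec:singular}

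In case (S) the complex $C$ is no longer elliptic, and $\Phi$ has resonances. We first show that the term $\pi_1$ cancels their contribution, and then interpret this in terms of symplectic areas.

\subsection{The rigidity theorem}

\begin{thm}\label{thm:S}
In case (S), assume that:
\begin{enumerate}[(a)]
\item $k\ge4$ and $A|_E$ has a real logarithm;
\item the two eigenvalues of $A$ on $F_0$ are strictly smaller in modulus than the remaining eigenvalues of $\Phi$ on $E^*\oplus F$.
\end{enumerate}
Then $H^2_\pi(M)=0$ and $M$ is rigid.
\end{thm}

\begin{proof}
Let $V_{l,j}=z^l\cdot\wedge^jW$, with its action of $\Phi$. The $l$-th Taylor coefficient along $z=0$ of an element of $C^{i,j}$ is an $i$-form on $B_0$ with values in $V_{l,j}$. We use the following lemma, which is proved in \S\ref{sub:homotopy}.

\begin{lem}\label{lem:slices}
There is a tame map $h:C^{i,j}\to C^{i-1,j}$ such that $R=1-\d_xh-h\d_x$ has finite rank on $C^{i,j}$ for $i<k$. Moreover, for $J$ large and $i<k$, Taylor expansion induces an injective map
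\[
H^i(C^{\bullet,j},\d_x)\longrightarrow\bigoplus_{l<J}H^i(B_0;V_{l,j}).
\]
\end{lem}

We first find the resonances with $j\le2$. An eigenvalue of $\Phi$ on $V_{l,j}$ is $\nu^{-l}$ times an eigenvalue on $\wedge^jW$. By (b), the eigenvalues on $E^*\oplus F$ have modulus in $(|\nu|,1)$. A product of two of them has modulus in $[|\nu|,1)$, with equality only for $\wedge^2F_0$. The product of one of them with $\nu$ has modulus in $(|\nu|^2,|\nu|)$. So for each $j\le2$ the eigenvalue $1$ occurs exactly once in $\bigoplus_lV_{l,j}$, with eigenvector
\[
v_0=1,\qquad v_1=z\partial_z,\qquad v_2=\pi_1 .
\]

Choose $t:\widehat B\to\Rr$ with $t\circ\Phi=t+1$, and put $\eta=\d_xt\in C^{1,0}$. Since $k\ge4$, the space $E^*\setminus0$ is connected and has no cohomology in degrees $1$ and $2$. By \eqref{eq:wang}, for $j\leq 2$ the target of the map in Lemma \ref{lem:slices} is one dimensional for $i=0,1$ and zero for $i=2$. Its generators are the images of the cocycles $v_j$ and $\eta\wedge v_j$. Hence, for $j\le2$,
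\begin{equation}\label{eq:E1}
H^0(C^{\bullet,j})=\Rr\,v_j,\qquad H^1(C^{\bullet,j})=\Rr\,[\eta\wedge v_j]\neq0,\qquad H^2(C^{\bullet,j})=0 .
\end{equation}
On the other hand, \eqref{eq:d1} gives
\begin{equation}\label{eq:variation}
\d_\pi v_1=-v_2,\qquad \d_\pi(\eta\wedge v_1)=\eta\wedge v_2 .
\end{equation}

Let $Q=Q^{2,0}+Q^{1,1}+Q^{0,2}\in C^2$ be $\d_\pi$-closed. Then $\d_xQ^{2,0}=0$, so by \eqref{eq:E1} we can subtract a coboundary and assume that $Q^{2,0}=0$. Now $\d_xQ^{1,1}=0$, and in the same way we can assume that $Q^{1,1}=c\,\eta\wedge v_1$ with $c\in\Rr$. The component of $\d_\pi Q$ in $C^{1,2}$ is $c\,\eta\wedge v_2+\d_xQ^{0,2}$, so $c=0$ by \eqref{eq:E1}. Finally $Q^{0,2}$ is a multiple of $v_2$, which is exact by \eqref{eq:variation}. Thus $H^2(C)=0$.

It remains to check tameness. With $h$ as in Lemma \ref{lem:slices},
\[
K:=1-\d_\pi h-h\d_\pi=R-N,\qquad N=\d_1h+h\d_1 .
\]
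The map $N$ has bidegree $(-1,1)$, so $N^3=0$ on $C^2$, and $R$ has finite rank on $C^2$. Therefore $K^3$ has finite rank on $C^2$. As $K$ commutes with $\d_\pi$, we have $1-K^3=\d_\pi H+H\d_\pi$ for the tame map $H=h(1+K+K^2)$. The theorem follows from Lemma \ref{lem:finite}, Proposition \ref{prop:average} and Theorem \ref{thm:NM}.
\end{proof}

\subsection{Homotopy operators along the slices}\label{sub:homotopy}
We work first where $x\neq0$, separating a Taylor polynomial from a remainder as in Sternberg's treatment of contractions \cite{St}. What is left after this has compact support in each slice.

\begin{proof}[Proof of Lemma \ref{lem:slices}]
By (a) we can write $\Phi|_{E^*}=e^{-L}$ with $L$ real. Let $m_u(x,z)=(e^{uL}x,z)$. This flow commutes with $\Phi$; call its generator $V$. Let $\Phi_W$ be the action of $\Phi$ on $\wedge^\bullet W$, and fix $J\geq 2$ with $|\nu|^J\|\Phi_W^{-1}\|<1$. In this proof pull-backs act on the form part only, so that $\Phi$-invariance reads $\Phi^*\alpha=\Phi_W\alpha$.

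\smallskip
\emph{Step 1: the open set $U=\{x\ne0\}$.} For $\alpha\in C$ let $\mathsf T\alpha=\sum_{l<J}z^l\alpha_l$ be its Taylor polynomial along $z=0$. It is a $\Phi$-invariant form on $U$, and $\mathsf T$ commutes with $\d_x$. Hodge theory on $B_0$, applied to each $\alpha_l$, gives maps $h_0$ and $\mathsf H$ with
\[
\mathsf T-\mathsf H=\d_xh_0+h_0\d_x,\qquad \d_x\mathsf H=0=\mathsf H\d_x.
\]
Here $\mathsf H$ takes harmonic parts, so it has finite rank.

Now let $\beta$ be a $\Phi$-invariant form on $U$ which is divisible by $z^J$. Since $m_1\Phi(x,z)=(x,\nu z)$, for integers $n\geq0$ we have
\[
(m_n^*\beta)(x,z)=\Phi_W^{-n}\,\beta(x,\nu^nz).
\]
Let $\Delta\subset U$ be the product of a compact subset of $E^*\setminus0$ and an interval $[-a,a]$. Then
\[
\|m_n^*\beta\|_{C^r(\Delta)}\le C_r\big(|\nu|^J\|\Phi_W^{-1}\|\big)^n\|\beta\|_{C^{r+J}(\Delta)} .
\]
The form $\int_0^1m_u^*i_V\beta\,\d u$ is again invariant and divisible by $z^J$, so the same bound applies to it. Hence
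\[
h_\infty\beta=-\int_0^\infty m_u^*\,i_V\beta\,\d u
\]
converges in every $C^r(\Delta)$, with a loss of $J$ derivatives, and Cartan's formula gives $\beta=\d_xh_\infty\beta+h_\infty\d_x\beta$. The map $h_1=h_0+h_\infty(1-\mathsf T)$ sends $C$ to invariant forms on $U$, satisfies tame estimates on compact subsets of $U$, and
\[
\d_xh_1+h_1\d_x=1-\mathsf H\quad\text{on }U.
\]

\smallskip
\emph{Step 2: the open set $\{z\neq0\}$.} Here we use the coordinates $(y,z)$, where
\[
y=e^{u(z)L}x,\qquad u(z)=\log|z|/\log|\nu| .
\]
In them $\Phi(y,z)=(y,\nu z)$. Also $|y|\to\infty$ as $z\to0$, uniformly for $x$ in a compact subset of $E^*\setminus0$. So a smooth function $\chi(y)$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$, extends by $1$ to a smooth $\Phi$-invariant function on $\widehat B$, with support in $U$. Define the tame map
\[
S=1-\d_x(\chi h_1)-\chi h_1\d_x-\chi\mathsf H .
\]
By Step 1, $S\alpha=(1-\chi)\alpha-\d_x\chi\wedge h_1\alpha$, which is supported in $\{|y|\le2\}$. From the definition,
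\[
\d_xS-S\d_x=-\d_x\chi\wedge\mathsf H .
\]

Fix a cube in $E^*$ containing the ball $|y|\le2$ in its interior. The Poincar\'e lemma with compact supports \cite[\S4]{BT} provides an operator $h_2$ on forms supported in the cube, given by iterated integrals, with $\d h_2+h_2\d=1$ in degrees less than $k$. Apply it in the variable $y$, with $z$ as a parameter. It commutes with $\Phi$. It is tame, because the product of the cube with $\{z\neq0\}$ is compact modulo $\Phi$.

Put $h=\chi h_1+h_2S$. On $C^{i,j}$ with $i<k$ the last two displayed formulas give
\[
R=1-\d_xh-h\d_x=\chi\mathsf H-h_2(\d_x\chi\wedge\mathsf H).
\]
This factors through $\mathsf H$, so it has finite rank. If $\alpha$ is closed and its Taylor coefficients $\alpha_l$, $l<J$, are exact, then $\mathsf H\alpha=0$ and so $\alpha=\d_xh\alpha$. This is the injectivity statement.
\end{proof}

\subsection{Variation of areas and examples}

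\begin{rem}
Suppose that $F=F_0$. For $z\ne0$ the leaves of $\widehat M$ are the manifolds $T\times E^*\times\{z\}$. Their symplectic forms are $\omega_0+z^{-1}\omega_1$, where $\omega_0$ pairs $E$ with $E^*$ and $\omega_1$ is a constant $2$-form on $T$ with kernel $E$. The form $\omega_1$ is a real combination of curvature forms of circle bundles. Up to the gauge transformation by $\omega_0$, this part of $\widehat M$ is therefore a Hamiltonian quotient by a torus, of the kind considered in \cite[\S4.3.3]{BF}, with moment map proportional to $1/z$.

If $\pi_1$ is omitted, then $\nu$ can be chosen freely, and by \eqref{eq:E1} the corresponding class $[\eta\wedge z\partial_z]$ is non-zero. Equation \eqref{eq:variation} expresses that the symplectic areas of the $2$-tori in $T$ vary along $z\partial_z$. This variation ties $\nu$ to an eigenvalue of an integer matrix, which cannot be deformed.
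\end{rem}

\begin{ex}\label{ex:final}
For $l\ge3$ let $A_l$ be the companion matrix of $u^{l+2}+Nu^2+1$, with $N$ a large integer. As $N\to\infty$, two of its eigenvalues have modulus asymptotic to $N^{-1/2}$, and the other $l$ have modulus asymptotic to $N^{1/l}$. Let $F_0$ be the stable plane of $A_l$. For $k\ge4$ take
\[
A=A_k^2\qquad\text{or}\qquad A=\Big(A_{k-1}\oplus\begin{pmatrix}2&1\\1&1\end{pmatrix}\Big)^2 .
\]
In both cases $\dim E=k$. The map $A|_E$ is the square of an invertible real matrix, so it has a real logarithm. Condition (b) holds for large $N$, because $1/l<1/2$. The hyperbolic quotients are connected and have dimensions $2k+3$ and $2k+4$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Every $n\ge11$ is of the form $2k+3$ or $2k+4$ with $k\ge4$. The corresponding manifold of Example \ref{ex:final} is rigid and infinitesimally rigid by Theorem \ref{thm:S}, and its rank takes the two values $2k$ and $2k+2$.
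\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} R.~Bott and L.~Tu, \emph{Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{BF} O.~Brahic and R.~L.~Fernandes, Integrability and reduction of Hamiltonian actions on Dirac manifolds, arXiv:1311.7398.

\bibitem{Co} J.~Conn, Normal forms for smooth Poisson structures, \emph{Ann. of Math.} \textbf{121} (1985), 565--593.

\bibitem{EN} A.~El Kacimi Alaoui and M.~Nicolau, A class of $C^\infty$-stable foliations, \emph{Ergodic Theory Dynam. Systems} \textbf{13} (1993), 697--704.

\bibitem{GS} \'E.~Ghys and V.~Sergiescu, Stabilit\'e et conjugaison diff\'erentiable pour certains feuilletages, \emph{Topology} \textbf{19} (1980), 179--197.

\bibitem{Ha} R.~Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} \textbf{7} (1982), 65--222.

\bibitem{HMS} G.~Hector, E.~Mac\'ias and M.~Saralegi, Lemme de Moser feuillet\'e et classification des vari\'et\'es de Poisson r\'eguli\`eres, \emph{Publ. Mat.} \textbf{33} (1989), 423--430.

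\bibitem{Ka} Y.~Katznelson, Ergodic automorphisms of $T^n$ are Bernoulli shifts, \emph{Israel J. Math.} \textbf{10} (1971), 186--195.

\bibitem{Ko} M.~Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} \textbf{66} (2003), 157--216.

\bibitem{Ma1} I.~M\u{a}rcu\c{t}, Rigidity around Poisson submanifolds, \emph{Acta Math.} \textbf{213} (2014), 137--198.

\bibitem{Ma2} I.~M\u{a}rcu\c{t}, Deformations of the Lie--Poisson sphere of a compact semisimple Lie algebra, \emph{Compos. Math.} \textbf{150} (2014), 568--578.

\bibitem{MO} I.~M\u{a}rcu\c{t} and B.~Osorno Torres, Deformations of log-symplectic structures, \emph{J. Lond. Math. Soc.} \textbf{90} (2014), 197--212.

\bibitem{MZ} I.~M\u{a}rcu\c{t} and F.~Zeiser, The Poisson linearization problem for $\mathfrak{sl}_2(\mathbb C)$. Part I: Poisson cohomology, arXiv:2212.07512.

\bibitem{Mo} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 286--294.

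\bibitem{Ra} O.~Radko, A classification of topologically stable Poisson structures on a compact oriented surface, \emph{J. Symplectic Geom.} \textbf{1} (2002), 523--542.

\bibitem{St} S.~Sternberg, Local contractions and a theorem of Poincar\'e, \emph{Amer. J. Math.} \textbf{79} (1957), 809--824.

\end{thebibliography}

\end{document}
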